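\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Sign-changing solutions of Kirchhoff equations]{Sign-changing solutions of Kirchhoff equations under a sharp growth condition on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions with a prescribed number of nodes of
$$
-\left(a+b\int_{\R^3}|\nabla u|^2\right)\Delta u+V(|x|)u=f(u),\quad x\in\R^3,
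$$
where $V$ and $f$ are only continuous, $\inf V>0$, and $f$ need not be odd. For $f(u)=|u|^{p-2}u$ with $2<p<4$, an explicit condition on the averages of $V$ over shells decides the question. If it holds, every number of nodes occurs for almost every $b>0$. If it fails, the number of nodes is bounded for each $b$, and there is no nontrivial radial solution for large $b$. We obtain existence for all $a,b>0$ for large classes of potentials, including those that have a finite limit at infinity or are periodic in $|x|$. For monotone $V$ and any $a,b>0$, every number of nodes occurs if and only if $\liminf_{r\to\infty}r^{-(p-2)/(4-p)}V(r)=0$. We also extend the theorem of Liu, Lou and Zhang on ground state sign-changing solutions to the optimal range of the constant in its Pohozaev type hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns the Kirchhoff equation
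\begin{equation}\tag{K}
-\left(a+b\int_{\R^3}|\nabla u|^2\right)\Delta u+V(x)u=f(u),\quad u\in H^1(\R^3),
\end{equation}
with constants $a,b>0$, a radial potential $V$ and a continuous nonlinearity $f$. The nonlocal coefficient comes from Kirchhoff's model of a string whose tension depends on its elongation \cite{Ki}. It contributes a term of degree four to the energy. When $f(u)=|u|^{p-2}u$ with $2<p<4$, this term dominates the nonlinearity along every ray, so neither the minimax geometry nor the boundedness of Palais--Smale sequences is automatic.

\subsection{Overview and motivation}
For $b=0$, radial solutions with any given number of nodes are classical, see \cite{BW}. For constant $V$, a dilation reduces (K) to the local equation \cite{Az,Lu}. For radial $V$, Deng, Peng and Shuai \cite{DPS} constructed solutions with exactly $k$ nodes when $f$ is odd and supercubic and $f(t)/|t|^3$ is increasing. Fan, Squassina and Zhang \cite{FSZ} obtained such solutions for $f(u)=|u|^{p-2}u$ with $3<p<4$, provided that $b$ is below a threshold depending on $k$.

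For arbitrary $b$, the closest result is due to Liu, Lou and Zhang \cite{LLZ}. They assume the Ambrosetti--Rabinowitz condition with an exponent $\mu>2$, an integrability condition on $x\cdot\nabla V$, and
\begin{equation}\label{old}
x\cdot\nabla V(x)\le\sigma V(x)\quad\text{in }\R^3
\end{equation}
with $\sigma=(\mu-2)/\mu$. They prove that (K) has a radial sign-changing solution of least energy, and infinitely many radial sign-changing solutions if $f$ is odd. Sun, Li, Cencelj and Gabrov\v sek \cite{SLCG} proved multiplicity for odd $f$ and coercive, not necessarily radial, potentials satisfying \eqref{old} with $\sigma=(\mu-2)/2$. Neither paper determines the number of nodes. Hypotheses of the form \eqref{old}, used for (K) by Li and Ye \cite{LY}, make the Pohozaev identity available. They exclude many bounded potentials, even increasing ones.

\subsection{Open question}
These results leave the following question.
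\begin{problem}
Let $2<p<4$. For which radial potentials does {\rm(K)} have solutions with every number of nodes, without smallness of $b$? Are the oddness of $f$ and a bound on $x\cdot\nabla V$ needed?
\end{problem}

\section{Main results}

\subsection{Variational setting}
We identify radial functions with functions of $r=|x|$ and set $F(t)=\int_0^tf$. The following three hypotheses are in force throughout the paper.
\begin{itemize}
\item[$(V_1)$] $V$ is continuous and radial, and $V_0:=\inf V>0$.
\item[$(f_1)$] $f\in C(\R,\R)$ and $f(t)/t\to0$ as $t\to0$.
\item[$(f_2)$] $\limsup_{|t|\to\infty}|f(t)|/|t|^{p-1}<\infty$ for some $p\in(2,6)$.
\end{itemize}
We also use two superlinearity conditions.
\begin{itemize}
\item[$(f_3)$] There is $\mu>2$ with $tf(t)\ge\mu F(t)>0$ for $t\neq0$.
\item[$(f_4)$] $\liminf_{|t|\to\infty}F(t)/|t|^q>0$ for some $q\in(2,4]$.
\end{itemize}
Conditions $(V_1)$ and $(f_1)$--$(f_3)$ are those of \cite{LLZ}, whose remaining hypothesis $(V_2)$ contains \eqref{old}. Note that $(f_3)$ implies $(f_4)$ with $q=\min\{\mu,4\}$. Put
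$$
D(u)=\int_{\R^3}|\nabla u|^2,\qquad Q(u)=\int_{\R^3}Vu^2,\qquad E=\{u\in H^1_r(\R^3):Q(u)<\infty\},
$$
with norm $\|u\|^2=aD(u)+Q(u)$. By a radial solution of (K) we mean a critical point in $E$ of
$$
I_b(u)=\frac12\|u\|^2+\frac b4D(u)^2-\int_{\R^3}F(u).
$$
\begin{definition}
The nodes of a nontrivial radial solution are its zeros in $0<r<\infty$. For $k\ge0$, $\cS_k^\pm$ is the set of radial solutions of {\rm(K)} with exactly $k$ nodes and $\pm u(0)>0$.
\end{definition}
All nodes are simple, so the elements of $\cS_k^\pm$ change sign exactly $k$ times.

\subsection{Existence}
For $0<\ell\le R$ let $\bar V(R,\ell)=\ell^{-1}\int_{R-\ell}^RV(r)\,dr$. With $q$ as in $(f_4)$, our growth condition is
\begin{itemize}
\item[$(V_3)$] $\displaystyle\inf_{0<\ell\le R}\,(R^2/\ell^3)^{q-2}\,\bar V(R,\ell)^{4-q}=0$.
\end{itemize}
It always holds if $q=4$. For $q<4$ it holds if $V(r)=o(r^{(q-2)/(4-q)})$. It also holds if $V$ is bounded on a union of intervals $[R_j-\ell_j,R_j]$ with $\ell_jR_j^{-2/3}\to\infty$, whatever $V$ does elsewhere.

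\begin{theorem}{\bf(Existence)}\label{T1}
Assume $(f_4)$.
\begin{itemize}
\item[(i)] If $(V_3)$ holds, then for every $a>0$ and almost every $b>0$ the sets $\cS_k^+$ and $\cS_k^-$ are nonempty for all $k\ge0$.
\item[(ii)] If $q=p<4$ and $(V_3)$ fails, then there is a constant $\Lambda$, depending only on $V$ and $f$, such that $\cS_k^\pm=\emptyset$ whenever $(k+1)b\ge\Lambda$.
\end{itemize}
\end{theorem}
Thus $(V_3)$ is necessary and sufficient for pure powers. The theorem uses neither $(f_3)$, nor oddness, nor any regularity of $V$ beyond continuity.

\subsection{Multiplicity}
To reach every $b$, we require $(V_3)$ on balls and exclude thin wells at infinity.
\begin{itemize}
\item[$(V_4)$] $\liminf_{R\to\infty}R^{2-q}\,\bar V(R,R)^{4-q}=0$.
\item[$(V_5)$] For every $\eps>0$ there are $\delta\in(0,\frac12)$ and $R_0>0$ such that
$$\min\{V(r_1),V(r_2)\}\le(1+\eps)V(r)$$
whenever $\rho\ge R_0$ and $(1-\delta)\rho\le r_1\le r\le r_2\le(1+\delta)\rho$.
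\end{itemize}
Condition $(V_5)$ holds if $V$ is monotone for large $r$, or if $rV'/V$ is bounded above or bounded below. It is preserved when $V$ is multiplied by a factor tending to $1$. In particular, every potential with a finite limit at infinity satisfies $(V_4)$ and $(V_5)$.

\begin{theorem}{\bf(Multiplicity)}\label{T2}
Assume $(f_3)$, $(f_4)$, $(V_4)$ and $(V_5)$. Then for all $a,b>0$ and all $k\ge0$ the sets $\cS_k^+$ and $\cS_k^-$ are nonempty.
\end{theorem}

\begin{corollary}\label{C1}
Let $f(u)=|u|^{p-2}u$ with $2<p<4$, let $V$ be monotone for large $r$, and fix any $a,b>0$. The following are equivalent:
\begin{itemize}
\item[(1)] for every $k\ge0$, {\rm(K)} has a radial solution with exactly $k$ nodes;
\item[(2)] {\rm(K)} has radial solutions with arbitrarily many nodes;
\item[(3)] $\liminf_{r\to\infty}r^{-(p-2)/(4-p)}V(r)=0$.
\end{itemize}
\end{corollary}

\subsection{Ground states}
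For solutions of least energy when $\mu<4$ we assume
\begin{itemize}
\item[$(V_6)$] $V=W+G'$, where $G\in C^1([0,\infty))$, $G$ and $G'$ are bounded, and $r^{-\sigma}W(r)$ is nonincreasing for some $0\le\sigma<\frac{\mu-2}{4-\mu}$.
\end{itemize}
This holds if $\limsup_{r\to\infty}rV'/V<\frac{\mu-2}{4-\mu}$: take $W(r)=V(\max\{r,R\})$ with $R$ large. It also holds if $V$ is periodic in $r$: take for $W$ the mean of $V$.

\begin{theorem}{\bf(Ground states)}\label{T3}
Assume $(f_3)$, and assume $(V_6)$ if $\mu<4$. Let $a,b>0$. Then each $\cS_k^\pm$ is nonempty, $I_b$ attains its minimum on it, and these minima tend to $+\infty$ as $k\to\infty$. In particular, $I_b$ attains its minimum over all radial sign-changing solutions.
\end{theorem}

\begin{remark}\rm
Since $\frac{\mu-2}{\mu}<\frac{\mu-2}{4-\mu}$ for $2<\mu<4$, Theorem \ref{T3} contains both the existence theorem and the multiplicity theorem of \cite{LLZ}. Its range of $\sigma$ is optimal. Indeed, let $f(u)=|u|^{p-2}u$, $\mu=p<4$, $\sigma=\frac{p-2}{4-p}$ and $V=(1+r^2)^{\sigma/2}$. Then \eqref{old} holds, but by Theorem \ref{T1}(ii) there is no nontrivial radial solution for large $b$.
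\end{remark}

\begin{remark}\rm
For potentials not covered by Theorems \ref{T2} and \ref{T3}, we do not know whether the exceptional null set in Theorem \ref{T1}(i) can be nonempty. Our nonexistence statements concern radial solutions only, and we do not address the energy doubling question of \cite{LLZ}.
\end{remark}

The proofs have two main ingredients.
\begin{itemize}
\item[(1)] We deform minimax families by a single map which lowers the energy and creates no sign changes. It is a variant of the auxiliary operator in \cite{LLZ,SLCG}, arranged as a convex splitting step in the sense of Eyre \cite{Ey}. The idea of finding nodal solutions with a dynamics that does not increase the number of sign changes comes from the heat flow approach, see \cite{CMT,WW}. We combine it with the monotonicity trick of Struwe and Jeanjean \cite{St,Je}, applied to $b$.
\item[(2)] To reach a given $b$ we truncate the nonlocal coefficient, a device used in \cite{ACM}. We remove the truncation by a lower bound for the energy of solutions with $k$ nodes (Proposition \ref{P2}). There the bound on the number of nodes takes the place of a bound on $V'$.
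\end{itemize}

\subsection{Organization of this paper}
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

\medskip\noindent{\bf Notations.}
\begin{itemize}
\item $\|\cdot\|_s$ is the $L^s$ norm. Integrals with no domain indicated are over $\R^3$.
\item $B_R$ is the ball of radius $R$ about $0$, and $E_R=\{u\in E:u=0\text{ outside }B_R\}$. We put $B_\infty=\R^3$ and $E_\infty=E$.
\item $c$ and $C$ are positive constants whose values may vary.
\end{itemize}

\section{Existence}\label{s3}

\subsection{The local problem}
By $(f_1)$ and $(f_2)$ there are $\delta_0,C>0$ with
\begin{equation}\label{f}
|f(t)|\le\tfrac{V_0}2|t|\quad\text{for }|t|\le\delta_0,\qquad |f(t)|\le C|t|^{p-1}\quad\text{for }|t|\ge\delta_0.
\end{equation}
We use the radial estimate of Strauss \cite{Sr},
\begin{equation}\label{rad}
r^2u(r)^2\le\|u\|_2\|\nabla u\|_2,\qquad u\in E.
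\end{equation}
Let $\tilde f$ be continuous with $|\tilde f|\le|f|$, let $A\ge a$ and $0<R\le\infty$, and let $u\in E_R\setminus\{0\}$ solve
\begin{equation}\label{loc}
-A\Delta u+Vu=\tilde f(u)\quad\text{in }B_R.
\end{equation}
The coefficient $\tilde f(u)/u-V$ lies in $L^{6/(p-2)}_{\rm loc}$, and $6/(p-2)>3/2$. Elliptic regularity therefore gives interior $C^{1,\alpha}$ bounds for $u$ in terms of $\|u\|$. Thus $u(r)$ solves a linear radial equation with locally bounded coefficient. By uniqueness for that equation, $u(0)\ne0$ and all zeros are simple, including the one at $R$ if $R<\infty$. We call the zeros in $(0,R)$ nodes.

Testing \eqref{loc} with the restriction of $u$ to a nodal domain and using \eqref{f}, we see that each nodal domain contains a point where $|u|>\delta_0$. Hence
\begin{equation}\label{conf}
\text{if $|u|\le\delta_0$ for $r\ge\rho$, then all nodes of $u$ lie in $(0,\rho)$.}
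\end{equation}
By \eqref{rad}, there are finitely many nodes.

\begin{lemma}\label{L1}
Let $u_j\in E_{R_j}\setminus\{0\}$ be bounded in $E$ and solve \eqref{loc} with data $A_j,R_j,\tilde f_j$. Suppose that $A_j\to A$, $R_j\to\infty$, and $\tilde f_j\to f$ locally uniformly. Then a subsequence converges in $E$ to a solution $u\ne0$ of
\begin{equation}\label{LA}
-A\Delta u+Vu=f(u)\quad\text{in }\R^3.
\end{equation}
Along it, $\int\tilde F_j(u_j)\to\int F(u)$, where $\tilde F_j(t)=\int_0^t\tilde f_j$, and $u_j$ eventually has the same number of nodes and the same sign at $0$ as $u$.
\end{lemma}
\begin{proof}
A subsequence converges weakly in $E$ and in $C^1_{\rm loc}$ to a solution $u$ of \eqref{LA}. By \eqref{rad} and $(f_1)$, the integrals of $|\tilde f_j(u_j)u_j|+|\tilde F_j(u_j)|$ over $\{|x|>\rho\}$ tend to $0$ as $\rho\to\infty$, uniformly in $j$. So $\int\tilde F_j(u_j)\to\int F(u)$ and
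$$
A_jD(u_j)+Q(u_j)=\int\tilde f_j(u_j)u_j\to\int f(u)u=AD(u)+Q(u),
$$
which gives strong convergence. Choose $\rho$ such that $|u_j|\le\delta_0$ for $r\ge\rho$ and all $j$. Then $\max_{[0,\rho]}|u_j|>\delta_0$, so $u\neq0$. The last assertion follows from \eqref{conf}, convergence in $C^1([0,\rho])$, and the simplicity of the zeros of $u$.
\end{proof}

\subsection{The approximate problems}
Until the end of Subsection \ref{ss} we assume $(f_4)$ and $(V_3)$, and we fix $a>0$, $\beta>0$, $k\ge0$ and $\kappa\in\{1,-1\}$. For $\tau\in(0,\infty]$ define
$$
m_\tau(d)=\int_0^d\min\{s,\tau\}\,ds,\qquad I_b^\tau(u)=\frac12\|u\|^2+\frac b2m_\tau(D(u))-\int F(u).
$$
Then $I_b^\tau\le I_b^\infty=I_b$. Critical points of $I_b^\tau$ solve \eqref{LA} with $A=a+b\min\{D(u),\tau\}$. Our aim is the following statement.

\begin{proposition}\label{P1}
There is a constant $C_*$ such that, for every $\tau\in(0,\infty]$ and almost every $b\in(0,\beta)$, the functional $I_b^\tau$ has a critical point $u$ with exactly $k$ nodes, $\kappa u(0)>0$ and $I_b^\tau(u)\le C_*$.
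\end{proposition}

Let $\Sigma=\{t\in[0,1]^{k+1}:t_0+\dots+t_k=1\}$, with relative boundary $\partial\Sigma$.

\begin{lemma}\label{L2}
There are radial Lipschitz functions $\phi_0,\dots,\phi_k$ such that the sets $\{\phi_i\ne0\}$ are disjoint bounded annuli, ordered outwards, $\kappa(-1)^i\phi_i\ge0$, and $I_\beta(\sum t_i\phi_i)<0$ for all $t\in\Sigma$.
\end{lemma}
\begin{proof}
Let $0<\ell\le R$ and $v=\bar V(R,\ell)\ge V_0$. Divide $[R-\ell/2,R]$ into $k+1$ equal intervals, and let $\kappa(-1)^i\phi_i$ be the tent function of height $h$ on the $i$-th one. For $u=\sum t_i\phi_i$ with $t\in\Sigma$,
$$
D(u)\le Ch^2R^2/\ell,\qquad \int(V+1)u^2\le Ch^2R^2\ell v,\qquad\int|u|^q\ge ch^qR^2\ell.
$$
By $(f_1)$ and $(f_4)$, $F(s)\ge c|s|^q-Cs^2$. Hence
$$
I_\beta(u)\le h^2R^2\ell\left[C_1\left(\ell^{-2}+v+h^2R^2/\ell^3\right)-c_1h^{q-2}\right],
$$
with $c_1,C_1$ independent of $R,\ell,h,t$. Take $h^{q-2}=4C_1v/c_1$. Then
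$$
\frac{h^2R^2}{\ell^3v}=C\left[(R^2/\ell^3)^{q-2}v^{4-q}\right]^{1/(q-2)},\qquad \frac1\ell\le\frac{R^2}{\ell^3}.
$$
By $(V_3)$ and $v\ge V_0$ we can choose $R,\ell$ so that $h^2R^2/\ell^3\le v$ and $\ell^{-2}\le v$. Then $I_\beta(u)<0$.
\end{proof}

Fix $\tau$. For $n\ge1$ put
$$
f_n(t)=\operatorname{sgn}(f(t))\inf_{s\in\R}\big(|f(s)|+n|t-s|\big),\qquad g_n(t)=f_n(t)+(n+1)t.
$$
Then $f_n$ is $n$-Lipschitz, $|f_n|\le|f|$, and $f_n\to f$ locally uniformly. The function $g_n$ is strictly increasing and $g_n(0)=0$. Let $I_{n,b}$ be the functional on $E_n$ obtained from $I_b^\tau$ by replacing $f$ with $f_n$. Then $I_{n,b}=\Psi-\Phi$, where
$$
\Psi(v)=\frac12\|v\|^2+\frac b2m_\tau(D(v))+\frac{n+1}2\|v\|_2^2,\qquad\Phi(v)=\int\Big(\int_0^{v}g_n(s)\,ds\Big).
$$
Both $\Phi$ and $\Psi-\frac12\|\cdot\|^2$ are convex and $C^1$. For $u\in E_n$ let $Tu$ be the unique minimizer in $E_n$ of $v\mapsto\Psi(v)-\int g_n(u)v$. Thus $\Psi'(Tu)=\Phi'(u)$, that is,
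\begin{equation}\label{T}
L_u(Tu)=g_n(u),\qquad L_u:=-\big(a+b\min\{D(Tu),\tau\}\big)\Delta+V+n+1.
\end{equation}
The fixed points of $T$ are the critical points of $I_{n,b}$. Strong monotonicity of $\Psi'$ gives
\begin{equation}\label{lip}
\|Tu-T\tilde u\|\le C_n\|u-\tilde u\|_2.
\end{equation}
For $v=Tu$ we add the inequalities $\Psi(u)\ge\Psi(v)+\Psi'(v)(u-v)+\frac12\|u-v\|^2$ and $\Phi(v)\ge\Phi(u)+\Phi'(u)(v-u)$, and obtain
\begin{equation}\label{desc}
I_{n,b}(Tu)+\tfrac12\|u-Tu\|^2\le I_{n,b}(u).
\end{equation}

\subsection{Invariant sets}
We say that $u\in E_n$ has at least $m$ sign changes if it takes nonzero values of alternating signs at some radii $0<r_0<\dots<r_m$. Let $Y\subset E_n$ consist of $0$ and the functions with at most $k-1$ sign changes; for $k=0$ this means $Y=\{0\}$. Let $X$ consist of $Y$ and the functions with exactly $k$ sign changes whose first sign is $\kappa$.

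For $\theta\in[0,1]$ let $v=T_\theta u\in E_n$ be the solution of the linear equation
\begin{equation}\label{hom}
(1-\theta)v+\theta L_uv=(1-\theta)u+\theta g_n(u).
\end{equation}
Then $T_0$ is the identity and $T_1=T$.

\begin{lemma}\label{L3}
We have $T_\theta X\subset X$ and $T_\theta Y\subset Y$, and $T_\theta u=0$ if and only if $u=0$. The map $(\theta,u)\mapsto T_\theta u$ is continuous from $[0,1]\times E_n$ to $L^2$.
\end{lemma}
\begin{proof}
The right side of \eqref{hom} has the sign of $u$ at each point, so $v=0$ exactly when $u=0$. Test \eqref{hom} with the restriction of $v$ to one of its nodal domains. The left side is positive, so $u$ has the sign of $v$ somewhere in that domain. Hence every alternating sequence of signs taken by $v$ at increasing radii is also taken by $u$. This proves the inclusions.

Continuity for $\theta>0$ follows from \eqref{lip} and the Lax--Milgram lemma. For $\theta\le\frac12$, test with $v-u$ and use $\langle L_uv,v-u\rangle\ge-\frac14\langle L_uu,u\rangle$. This gives $\|v-u\|_2^2\le C\theta$ on bounded subsets of $E_n$, and hence continuity at $\theta=0$.
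\end{proof}

For $k\ge1$ define $\Pi u=\big(\int u|x|^j\big)_{j=0}^{k-1}\in\R^k$. If $u\in Y\setminus\{0\}$, there is a nonzero polynomial in $r$ of degree at most $k-1$ whose product with $u$ is nonnegative. Therefore
\begin{equation}\label{Pi}
\Pi u\ne0\quad\text{for }u\in Y\setminus\{0\}.
\end{equation}
Let $\Gamma_{n,b}$ be the set of continuous maps $\gamma:[0,1]\times\Sigma\to X$ such that
\begin{itemize}
\item[(a)] $\gamma(s,t)=0$ if and only if $s=0$;
\item[(b)] $I_{n,b}(\gamma(1,t))<0$ for all $t\in\Sigma$;
\item[(c)] $\gamma(s,t)\in Y$ for $t\in\partial\Sigma$, and the Brouwer degree $\deg(\Pi\gamma(1,\cdot),\Sigma,0)$ is nonzero.
\end{itemize}
Condition (c) is omitted if $k=0$. Define
$$
c_n(b)=\inf_{\gamma\in\Gamma_{n,b}}\ \sup\{I_{n,b}(u):u\in\operatorname{im}\gamma\setminus Y\}.
$$

\begin{lemma}\label{L4}
There are $c_*,C_*>0$, independent of $\tau$, such that for all large $n$ the function $c_n$ is nondecreasing on $(0,\beta)$ with values in $[c_*,C_*]$. Moreover, $T\circ\gamma\in\Gamma_{n,b}$ for every $\gamma\in\Gamma_{n,b}$.
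\end{lemma}
\begin{proof}
Let $\gamma_0(s,t)=s\sum t_i\phi_i$. It has values in $X$, and in $Y$ for $t\in\partial\Sigma$. If $k\ge1$, the linear map $t\mapsto\Pi\sum t_i\phi_i$ from $\R^{k+1}$ to $\R^k$ has a nontrivial kernel. By \eqref{Pi}, the entries of a nonzero element of the kernel are all nonzero and of one sign. So this map is injective on the hyperplane $\sum t_i=1$ and vanishes at an interior point of $\Sigma$. Its degree is therefore $\pm1$. On the image of $\gamma_0$ we have $I_{n,b}\le I_\beta+o(1)$ uniformly as $n\to\infty$. Hence, for large $n$, $\gamma_0\in\Gamma_{n,b}$ and $c_n(b)\le C_*:=1+\max I_\beta\circ\gamma_0$.

By \eqref{f} there are $\rho,c_*>0$, independent of $n,b,\tau$, with $I_{n,b}(u)\ge0$ for $\|u\|\le\rho$ and $I_{n,b}(u)\ge c_*$ for $\|u\|=\rho$. Let $\gamma\in\Gamma_{n,b}$. Then $\|\gamma(1,\cdot)\|>\rho$, while $\|\gamma(s_0,\cdot)\|<\rho$ for some $s_0\in(0,\frac12)$. The maps
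$$
(s,t)\mapsto\Big((1-\theta)(\|\gamma(s,t)\|-\rho)+\theta(s-\tfrac12),\ \Pi\gamma\big((1-\theta)s+\theta,t\big)\Big),\qquad0\le\theta\le1,
$$
have no zero on the boundary of $[s_0,1]\times\Sigma$, by \eqref{Pi}. (For $k=0$ drop the second component.) The degree is nonzero at $\theta=1$, so there is a zero at $\theta=0$. It gives a point of $\operatorname{im}\gamma\setminus Y$ of norm $\rho$. Thus $c_n(b)\ge c_*$.

As $b$ increases, $I_{n,b}$ increases and $\Gamma_{n,b}$ shrinks, so $c_n$ is nondecreasing. The last assertion follows from \eqref{lip}, \eqref{desc} and Lemma \ref{L3}; the degree is preserved along the homotopy $\Pi T_\theta\gamma(1,\cdot)$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}\label{ss}
\

\noindent{\bf Step 1.} Fix a large $n$ and a point $b$ at which $c_n$ is differentiable. Let $h_j\downarrow0$, and choose $\gamma_j\in\Gamma_{n,b+h_j}$ with $I_{n,b+h_j}\le c_n(b+h_j)+h_j$ on $\operatorname{im}\gamma_j\setminus Y$. Let $T$ be the operator associated with $b$. Since $T\circ\gamma_j\in\Gamma_{n,b}$, there is $v_j\in\operatorname{im}\gamma_j$ with
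$$
Tv_j\in X\setminus Y,\qquad I_{n,b}(Tv_j)\ge c_n(b)-h_j.
$$
By Lemma \ref{L3}, $v_j\notin Y$. Using \eqref{desc} we get
$$
c_n(b)-h_j+\tfrac12\|v_j-Tv_j\|^2+\tfrac{h_j}2m_\tau(D(v_j))\le I_{n,b+h_j}(v_j)\le c_n(b+h_j)+h_j.
$$
Hence $\|v_j-Tv_j\|\to0$ and $m_\tau(D(v_j))\le2c_n'(b)+4+o(1)$. Since $m_\tau(d)\to\infty$ as $d\to\infty$, the sequence $v_j$ is bounded in $E_n$. A subsequence converges in $L^2$, and by \eqref{lip} it converges in $E_n$ to a fixed point $u_n$ of $T$. We have
\begin{equation}\label{un}
I_{n,b}(u_n)=c_n(b)\in[c_*,C_*],\qquad m_\tau(D(u_n))\le2c_n'(b)+4.
\end{equation}
In particular $u_n\ne0$, so $u_n(0)\neq0$ and its zeros in $(0,n]$ are simple. By \eqref{T}, $Tv_j$ is bounded in $W^{2,6}(B_n)$, so $Tv_j\to u_n$ in $C^1(\overline{B_n})$. For large $j$, $Tv_j$ therefore has the same sequence of signs as $u_n$. As $Tv_j\in X\setminus Y$, the function $u_n$ has exactly $k$ nodes and $\kappa u_n(0)>0$.

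\medskip\noindent{\bf Step 2.} We have $\int_0^\beta c_n'(b)\,db\le C_*$. By Fatou's lemma, for almost every $b$ all the derivatives $c_n'(b)$ exist and $\liminf_nc_n'(b)<\infty$. For such $b$, \eqref{un} bounds $D(u_n)$ along a subsequence. By \eqref{f} and Sobolev's inequality,
$$
\|u_n\|^2\le\int f_n(u_n)u_n\le\tfrac12Q(u_n)+CD(u_n)^3,
$$
so this subsequence is bounded in $E$. Lemma \ref{L1} gives the required critical point. \qed

\subsection{Proof of Theorem \ref{T1}}
Part (i) follows from Proposition \ref{P1} with $\tau=\infty$, by taking the union of the exceptional sets over $k$, $\kappa$ and $\beta\in\mathbb N$. Part (ii) rests on an interpolation inequality. Its proof uses intervals adapted to the potential, in the manner of Otelbaev's averages.

\begin{lemma}\label{L5}
If $q=p<4$ and $(V_3)$ fails, there is $C=C(V,p)$ such that
\begin{equation}\label{GN}
\|u\|_p^p\le CA^{2-p}\big(AD(u)+Q(u)\big)^{p/2}\quad\text{for all }A>0,\ u\in E.
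\end{equation}
\end{lemma}
\begin{proof}
Define $0=r_0<r_1<\cdots$ by $\ell_j\int_{r_{j-1}}^{r_j}V\,dr=A$, where $\ell_j=r_j-r_{j-1}$. Since $V$ is locally bounded, $r_j\to\infty$. We have $\bar V(r_j,\ell_j)=A/\ell_j^2$, so the failure of $(V_3)$ gives
\begin{equation}\label{ell}
\ell_j^{p+2}r_j^{4-2p}\le CA^{4-p}.
\end{equation}
Let $\Omega_j=\{r_{j-1}<|x|<r_j\}$. By \eqref{ell}, the shells with $\ell_j>r_j/2$ all lie in a ball $B_\rho$ with $\rho^{6-p}=CA^{4-p}$. The inequalities of H\"older and Sobolev give
$$
\int_{B_\rho}|u|^p\le C\rho^{(6-p)/2}D(u)^{p/2}\le CA^{2-p}(AD(u))^{p/2}.
$$
If $\ell_j\le r_j/2$, put $e_j=\int_{\Omega_j}(A|\nabla u|^2+Vu^2)$. Then
$$
\sup_{\Omega_j}u^2\le2\inf_{\Omega_j}u^2+2\ell_j\int_{r_{j-1}}^{r_j}u'^2\,dr\le\frac{2\ell_j}A\int_{r_{j-1}}^{r_j}(Au'^2+Vu^2)\,dr\le\frac{\ell_je_j}{Ar_j^2}.
$$
Since $|\Omega_j|\le4\pi r_j^2\ell_j$, \eqref{ell} yields $\int_{\Omega_j}|u|^p\le CA^{2-p}e_j^{p/2}$. Summing over $j$ and using $p>2$ proves \eqref{GN}.
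\end{proof}

Now let $u\in\cS_k^\pm$ and $A=a+bD(u)$. Let $u_0,\dots,u_k$ be the restrictions of $u$ to its nodal domains, and put $D_i=D(u_i)$ and $N_i=AD_i+Q(u_i)$. Then $N_i=\int f(u_i)u_i$, so $N_i\le C\|u_i\|_p^p$ by \eqref{f}. Applying \eqref{GN} to $u_i$, with $N_i/D_i$ in place of $A$, we find
$$
N_i\le C(N_i/D_i)^{2-p}N_i^{p/2}.
$$
This means $N_i\le\Lambda D_i^2$ with $\Lambda=\Lambda(V,f)$. Hence $A\le\Lambda D_i$ for each $i$. Summation gives $(k+1)A\le\Lambda D(u)<\Lambda A/b$, which proves (ii). \qed

\section{Multiplicity}\label{s4}

In this section we assume the hypotheses of Theorem \ref{T2}. Note that $(V_4)$ implies $(V_3)$.

\subsection{An energy estimate for solutions with $k$ nodes}
For a solution $u\in E$ of \eqref{LA} we write $D=D(u)$, $Q=Q(u)$ and
$$
N=AD+Q=\int f(u)u,\qquad J_A(u)=\frac N2-\int F(u),\qquad P(r)=\frac A2u'^2+F(u).
$$
By $(f_3)$,
\begin{equation}\label{AR}
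\int F(u)\le\frac N2,\qquad\int P(|x|)\le N,\qquad N\le\frac{2\mu}{\mu-2}J_A(u).
\end{equation}
The equation gives $(r^3P)'=3r^2F(u)-\frac A2r^2u'^2+r^3Vuu'$. Thus, for $\rho>0$,
\begin{equation}\label{Poh}
3\int_{B_\rho}F(u)=4\pi\rho^3P(\rho)+\frac A2\int_{B_\rho}|\nabla u|^2-4\pi\int_0^\rho r^3Vuu'\,dr.
\end{equation}
For constant $V$ this leads to $J_A(u)=\frac13AD$. We show that one inequality survives approximately.

\begin{proposition}\label{P2}
Let $k\ge0$ and $\eta\in(0,\frac14)$. There are arbitrarily large $A$ such that every solution $u\in E$ of \eqref{LA} with $k$ nodes satisfies
$$
J_A(u)\ge\tfrac13AD-4\eta(N+A^2).
$$
\end{proposition}
\begin{proof}
Put $L=5/\sqrt\eta$. Choose $\eps\in(0,\eta)$ with $128\pi kL\eps\le\eta^2$, and let $\delta,R_0$ be given by $(V_5)$. Then choose $K$ so large that
\begin{equation}\label{const}
K\ge\frac L\delta,\qquad K\ge\frac{16L}\eta,\qquad\frac{64\pi kL}\eta\Big(\frac{10}{\delta K}+\eps\Big)\le\eta.
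\end{equation}
These constants do not depend on $A$ or $u$. We choose $A$ in Step 5.

\medskip\noindent{\bf Step 1.} {\it A direction in which $V$ almost decreases.}
Let $\rho\ge R_0$, and let $r_*$ be a maximum point of $V$ on $[(1-\delta)\rho,(1+\delta)\rho]$. Put $\omega=1$ if $r_*\le\rho$ and $\omega=-1$ otherwise. For $0\le y\le\delta\rho$ set
$$
r=\rho+\omega y,\qquad w(y)=u(r),\qquad U(y)=\max_{y\le y'\le\delta\rho}V(\rho+\omega y').
$$
The function $U$ is continuous and nonincreasing. For $y'\ge y$, the point $r$ lies between $r_*$ and $\rho+\omega y'$. So $(V_5)$ gives
\begin{equation}\label{U}
V(r)\le U(y)\le(1+\eps)V(r),\qquad\text{and hence}\qquad V(r)\le(1+\eps)V(\rho).
\end{equation}
We have $r\ge\rho/2$ and, with dots denoting derivatives in $y$,
\begin{equation}\label{w}
A\ddot w+\frac{2\omega A}r\dot w=V(r)w-f(w).
\end{equation}

\medskip\noindent{\bf Step 2.} {\it The slope at a node.}
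We claim that at each node $z\ge R_0$,
\begin{equation}\label{slope}
Az^2u'(z)^2\le2N\Big(\frac5{\delta z}+\eps\sqrt{V(z)/A}\Big).
\end{equation}
Apply Step 1 with $\rho=z$, and put $H=\frac A2\dot w^2+F(w)-\frac12Uw^2$ and $e=A\dot w^2+Vw^2$. By \eqref{U}, $V|w\dot w|\le\sqrt{V(z)/A}\,e$. Therefore, in the sense of measures,
$$
dH=\Big(-\frac{2\omega A}r\dot w^2+(V-U)w\dot w\Big)dy-\frac{w^2}2\,dU\ge-\Big(\frac4z+\eps\sqrt{V(z)/A}\Big)e\,dy.
$$
Since $4\pi r^2\ge z^2$, we have $\int_0^{\delta z}e\,dy\le N/z^2$. Thus
$$
H(y)\ge\frac A2u'(z)^2-\Big(\frac4z+\eps\sqrt{V(z)/A}\Big)\frac N{z^2}\qquad\text{for }0\le y\le\delta z.
$$
On the other hand $H\le P$, so $\int_0^{\delta z}H\,dy\le N/z^2$ by \eqref{AR}. Averaging over $y$ gives \eqref{slope}.

\medskip\noindent{\bf Step 3.} {\it Points of excessive amplitude lie near nodes.}
Let $\Theta(t)=2F(t)/t^2$ and $\Theta(0)=0$. By $(f_1)$ and $(f_3)$, $\Theta$ is continuous and increases with $|t|$ on each half-line, and $f(t)/t\ge\Theta(t)$. Define
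$$
\mathcal B=\big\{\rho\ge2R_0:\ V(\rho)\le(1-3\eta)\Theta(u(\rho)),\ \ \rho^2\Theta(u(\rho))\ge K^2A\big\}.
$$
We claim that for each $\rho\in\mathcal B$ there is a node $z\ge\rho/2$ with
\begin{equation}\label{near}
|\rho-z|\le L\min\big\{2z/K,\sqrt{A/V(z)}\big\},\qquad\eta F(u(\rho))\le Au'(z)^2.
\end{equation}
We may assume $t:=u(\rho)>0$; otherwise replace $u$ by $-u$ and $f$ by $-f(-\,\cdot)$. Put $\lambda=\Theta(t)$ and $\ell=\sqrt{A/\lambda}$. Then $\ell\le\rho/K$, so $L\ell\le\delta\rho$. In the notation of Step 1, \eqref{U} gives $V(r)\le(1-2\eta)\lambda$ for $0\le y\le L\ell$.

Choose $t'\in(0,t)$ with $\Theta(t')=(1-\eta)\lambda$. Wherever $w\ge t'$, \eqref{w} gives
\begin{equation}\label{conc}
\frac1r\frac d{dy}(r^2\dot w)=\frac{d^2}{dy^2}(rw)\le-\frac\eta{\ell^2}\,rw.
\end{equation}
By Sturm comparison, there is a first point $y_2\le\pi\ell/\sqrt\eta$ with $w(y_2)=t'$. Let $y_1$ be the last point of $[0,y_2]$ with $w(y_1)=t$. Then $\dot w(y_1)\le0$, and \eqref{conc} gives $\dot w<0$ on $(y_1,y_2]$. Let $y_3\in(y_2,L\ell]$ be maximal such that $w>0$ and $\dot w<0$ on $(y_1,y_3)$. On $[y_1,y_3]$ consider
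$$
Z=A\dot w^2+2F(w)+(1-2\eta)\lambda(t^2-w^2).
$$
It satisfies $Z\ge A\dot w^2$, $Z(y_1)\ge\lambda t^2$, and
$$
\dot Z=-\frac{4\omega A}r\dot w^2+2\big(V-(1-2\eta)\lambda\big)w\dot w\ge-\frac8\rho Z.
$$
Hence $Z\ge\exp(-8L/K)\lambda t^2\ge(1-\frac\eta2)\lambda t^2$. On $[y_2,y_3]$ we have $2F(w)\le(1-\eta)\lambda w^2$, so $Z\le A\dot w^2+(1-\eta)\lambda t^2$. Consequently
$$
A\dot w^2\ge\tfrac\eta2\lambda t^2=\eta F(u(\rho))\quad\text{on }[y_2,y_3].
$$
It follows that $y_3-y_2\le\ell\sqrt{2/\eta}$, and so $y_3<L\ell$. Since $\dot w(y_3)\ne0$, maximality forces $w(y_3)=0$. The node $z=\rho+\omega y_3$ satisfies \eqref{near}, because $V(z)\le\lambda$ and $\rho\le2z$.

There are only $k$ nodes. Combining \eqref{near}, \eqref{slope} and \eqref{const}, we obtain
\begin{equation}\label{bad}
\begin{aligned}
\int_{|x|\in\mathcal B}F(u)&\le\sum_{z\ge R_0}4\pi(2z)^2\,\frac{Au'(z)^2}\eta\,2L\min\big\{2z/K,\sqrt{A/V(z)}\big\}\\
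&\le\frac{64\pi kL}\eta\Big(\frac{10}{\delta K}+\eps\Big)N\le\eta N.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 4.} {\it The exterior region.}
Let $r\ge2R_0$ with $r\notin\mathcal B$. If $V>(1-3\eta)\Theta(u)$ at $r$, then $F(u)\le\frac12Vu^2+3\eta F(u)$ there. Otherwise $V_0\le\Theta(u)<K^2A/r^2$. In that case $|u|>\delta_0$ by \eqref{f}, so $\Theta(u)\ge c|u|^{q-2}$ by $(f_3)$ and $(f_4)$. Therefore
$$
F(u)\le C\Theta(u)^{q/(q-2)}\le C(K^2A/r^2)^{q/(q-2)}.
$$
Integrating, and using \eqref{AR} and \eqref{bad}, we get for every $\rho\ge2R_0$
\begin{equation}\label{out}
\int_{|x|>\rho}F(u)\le\frac Q2+3\eta N+C_2\big(A^{4-q}\rho^{q-6}\big)^{1/(q-2)}A^2,
\end{equation}
where $C_2$ is independent of $A$, $u$ and $\rho$.

\medskip\noindent{\bf Step 5.} {\it The interior region.}
Let $R$ be a large term of a sequence realizing $(V_4)$, and choose
$$
A=\eta^{-1}R^2\,\bar V(R,R)\ge V_0R^2.
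$$
By \eqref{AR}, $\int_0^\infty4\pi r^3P\,\frac{dr}r\le N$. So there is $\rho\in[R\exp(-1/\eta),R]$ with $4\pi\rho^3P(\rho)\le\eta N$. Also,
$$
4\pi Ar^2uu'=\int_{B_r}(A|\nabla u|^2+Vu^2)-\int_{B_r}f(u)u\in[-N,N].
$$
The last term of \eqref{Poh} is thus at most $\frac NA\int_0^RrV\,dr\le\eta N$ in absolute value, and
$$
\int_{B_\rho}F(u)\le\tfrac16AD+\eta N.
$$
Finally, $A^{4-q}\rho^{q-6}\le C_\eta R^{2-q}\bar V(R,R)^{4-q}$. For $R$ far enough along the sequence, $\rho\ge2R_0$ and the last term of \eqref{out} is at most $\eta A^2$. Altogether
$$
\int F(u)\le\tfrac16AD+\tfrac12Q+4\eta N+\eta A^2,
$$
which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Fix $a,b,k,\kappa$, and let $C_*$ be given by Proposition \ref{P1} with $\beta=b+1$. Let $A\ge2a$ and $\tau=(A-a)/b$. There are $b_j\to b$ and critical points $u_j$ of $I_{b_j}^\tau$ as in that proposition. Since $m_\tau(d)\ge d\min\{d,\tau\}-\tau^2/2$, condition $(f_3)$ gives
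$$
C_*\ge I^\tau_{b_j}(u_j)-\frac1\mu(I^\tau_{b_j})'(u_j)u_j\ge\Big(\frac12-\frac1\mu\Big)\|u_j\|^2-\frac{b_j\tau^2}4.
$$
By Lemma \ref{L1}, $I_b^\tau$ has a critical point $u$ with $k$ nodes, $\kappa u(0)>0$ and $I_b^\tau(u)\le C_*$. If $D(u)\le\tau$, then $u$ solves (K) and we are done.

Suppose that $D=D(u)>\tau$. Then $u$ solves \eqref{LA} with the chosen $A$, and
$$
A^2\le2bAD,\qquad J_A(u)=I_b^\tau(u)+\frac{b\tau^2}4\le C_*+\frac{AD}4.
$$
Choose $\eta\in(0,\frac14)$ with $4\eta\big(\frac\mu{2(\mu-2)}+2b\big)\le\frac1{24}$, and take for $A$ one of the values in Proposition \ref{P2}. Together with \eqref{AR}, that proposition gives
$$
\frac{AD}{12}\le C_*+4\eta\left[\frac{2\mu}{\mu-2}\Big(C_*+\frac{AD}4\Big)+2bAD\right]\le2C_*+\frac{AD}{24}.
$$
Hence $A^2\le96\,bC_*$. Since $C_*$ does not depend on $A$, this case cannot occur once $A$ is chosen large enough. \qed

\subsection{Proof of Corollary \ref{C1}}
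Take $q=\mu=p$ and put $s=\frac{p-2}{4-p}$. Condition $(V_5)$ holds by monotonicity, and $\bar V(R,R)\le CV(R)$. So (3) implies $(V_4)$, and Theorem \ref{T2} gives (1). Clearly (1) implies (2). If (3) fails, then $V(r)\ge cr^s$ for all $r$, and hence $\bar V(R,\ell)\ge cR^s$. As $R^2/\ell^3\ge1/R$, condition $(V_3)$ fails, and Theorem \ref{T1}(ii) excludes (2). \qed

\section{Ground state sign-changing solutions}\label{s5}

We now assume the hypotheses of Theorem \ref{T3}. We keep the notation $D,Q,N,J_A,P$. Formulas \eqref{AR} and \eqref{Poh} remain valid, since they use only $(f_3)$ and the equation.

\begin{lemma}\label{L6}
Let $b_j\to b>0$, and let $u_j\in E$ be critical points of $I_{b_j}$ with $\sup_jI_{b_j}(u_j)<\infty$. Then $(u_j)$ is bounded in $E$.
\end{lemma}
\begin{proof}
If $\mu\ge4$, then $I_{b_j}(u_j)=I_{b_j}(u_j)-\frac14I_{b_j}'(u_j)u_j\ge\frac14\|u_j\|^2$. Let $\mu<4$, and write $u=u_j$ and $A=a+b_jD$. Then
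\begin{equation}\label{up}
J_A(u)=I_{b_j}(u)+\tfrac14b_jD^2\le C+\tfrac14AD.
\end{equation}
By \eqref{AR} it suffices to bound $D$. Suppose that $D\to\infty$ along a subsequence. Then $A\to\infty$, and \eqref{AR} and \eqref{up} give
\begin{equation}\label{Q}
Q=N-AD\le\Big(\frac{4-\mu}{2(\mu-2)}+o(1)\Big)AD,\qquad N\le CAD\le CA^2.
\end{equation}
Moreover $\|u\|_2\|\nabla u\|_2\le CN/\sqrt A$. By \eqref{rad}, $|u|\le\delta_0$ for $r\ge CA^{3/4}$. Test the equation with $\psi u$, where $\psi=\min\{|x|,R\}$. Using \eqref{f} we get
$$
\int\psi(A|\nabla u|^2+Vu^2)\le\int\psi f(u)u+C\sqrt A\,N,\qquad\int\psi f(u)u\le CA^{3/4}N+\frac12\int\psi Vu^2.
$$
Letting $R\to\infty$, we obtain
\begin{equation}\label{wt}
\int|x|\big(A|\nabla u|^2+Vu^2+f(u)u\big)\le CA^{3/4}N.
\end{equation}
In particular, $\rho^3(P+Vu^2+|uu'|)(\rho)\to0$ along some sequence $\rho\to\infty$. Since $|W|\le CV$, we may let $\rho\to\infty$ in \eqref{Poh} and integrate by parts without boundary terms.

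By $(V_6)$, $d(r^3W)\le(3+\sigma)r^2W\,dr$. Hence
$$
-4\pi\int_0^\infty r^3Wuu'\,dr\le\frac{3+\sigma}2\int Wu^2=\frac{3+\sigma}2\Big(Q-\int G'u^2\Big).
$$
As $G$ is bounded, Hardy's inequality gives
$$
\Big|\int G'u^2\Big|=4\pi\Big|\int_0^\infty G\,(r^2u^2)'\,dr\Big|\le C\|u\|_2\|\nabla u\|_2=o(N).
$$
The equation gives $(r^3uu')'=r^2uu'+A^{-1}r^3(Au'^2+Vu^2-f(u)u)$. So, by \eqref{wt},
$$
\Big|\int_0^\infty r^3G'uu'\,dr\Big|=\Big|\int_0^\infty G\,(r^3uu')'\,dr\Big|\le CA^{-1/4}N=o(N).
$$
Now \eqref{Poh} yields $3\int F(u)\le\frac12AD+\frac{3+\sigma}2Q+o(N)$. With \eqref{Q} this gives
$$
J_A(u)\ge\frac{AD}3-\frac\sigma6Q-o(N)\ge\Big(\frac13-\frac{\sigma(4-\mu)}{12(\mu-2)}-o(1)\Big)AD.
$$
Since $\sigma(4-\mu)<\mu-2$, this contradicts \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $q=\min\{\mu,4\}$. Then $(f_4)$ holds. So does $(V_3)$, because either $q=4$ or $V\le C(1+r)^\sigma$ with $\sigma<\frac{q-2}{4-q}$. Fix $k$ and $\kappa$. Proposition \ref{P1}, with $\tau=\infty$ and $\beta=b+1$, gives $b_j\to b$ and critical points $u_j$ of $I_{b_j}$ with $k$ nodes, $\kappa u_j(0)>0$ and $I_{b_j}(u_j)\le C_*$. Lemmas \ref{L6} and \ref{L1} show that $\cS_k^\pm\neq\emptyset$.

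Apply the same lemmas with $b_j=b$. They show that, for each $M\in\R$, the set of nontrivial radial solutions with $I_b\le M$ is compact in $E$, and that the number of nodes and the sign at the origin are locally constant on it. This set therefore meets only finitely many of the $\cS_k^\pm$, each in a compact set. The remaining assertions follow.
\end{proof}

\end{document}
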